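# The high multiplicity tail of the glasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The negative binomial multiplicity distribution of the glasma rests on linearizing in the color sources and assuming that saturation cuts off the resulting infrared divergences at $Q_s$. We test this assumption in the McLerran-Venugopalan model. We work at leading power in the momentum of the produced gluons, as in the original derivation, but keep the soft fields of both nuclei to all orders at finite $N_c$. We prove that the negative binomial form fails in the upper tail. For a nucleus of fixed size, the probability of a fixed relative excess is suppressed by an exponent between $(Q_s^2S_\perp)^{1/2}$ and $(Q_s^2S_\perp)^{2/3}$, up to logarithms, instead of $Q_s^2S_\perp$. Farther out the tail is exponential. We compute its slope exactly and find that saturation does not change it at all.

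## 1 From Wilson lines to the number of hard gluons

In the Color Glass Condensate a fast nucleus is a random classical color current. Each configuration of the two currents in a collision gives a classical gluon multiplicity $n$. To leading order in $\alpha_s$, the moments of $n$ are the factorial moments of the multiplicity distribution [1, 2]. The difficulty in computing them is that the field of a nucleus depends on its color charges through a Wilson line. Already the number of gluons in one wavefunction is a nonlinear functional of the sources.

We use the McLerran-Venugopalan (MV) model [3] with a continuous longitudinal coordinate [4] and the usual infrared regulator $m$. Transverse lengths are measured in units of $1/m$. We trade $x^-$ for the accumulated squared color charge $t$, which runs from $0$ to
$$T=(g^2\mu)^2/m^2 .$$
Up to a logarithm, $T\sim Q_s^2/m^2$. The covariant gauge field $dB=gA^+dx^-$ is Gaussian, with
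$$\langle dB^a_t(x)\,dB^b_t(y)\rangle=\delta^{ab}L(x-y)\,dt,\qquad \hat L(\kappa)=\frac{e^{-\kappa^2/\Lambda^2}}{(\kappa^2+1)^2}.\tag{1}$$
Here $\Lambda$ separates soft from hard sources. With $[X,Y]^a=f^{abc}X^bY^c$ and $\mathrm{ad}(X)=[X,\cdot\,]$, the adjoint Wilson line and the light cone gauge field (multiplied by $g$) are
$$dU_t=\mathrm{ad}(\circ dB_t)\,U_t,\quad U_0=1,\qquad A_t=\int_0^tU_s^{-1}\nabla dB_s .\tag{2}$$
A circle denotes a Stratonovich differential. In the second formula the Itô and Stratonovich integrals agree, because $f^{abb}=0$.

Let $\Omega$ be the overlap region, of area $S_\perp$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, summed over all indices. We study
$$W_t=\|A_t\|^2,\qquad W=W_T .\tag{3}$$
For one nucleus, $W/(\pi g^2)$ is the number of Weizsäcker-Williams gluons per unit rapidity. Its average is the gluon distribution probed in deep inelastic scattering.

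The same quantity governs hard gluon production. Just after the collision, the longitudinal fields $gE^z$ and $gB^z$ are, up to signs, $\delta^{ij}[A^i_{(1)},A^j_{(2)}]$ and $\epsilon^{ij}[A^i_{(1)},A^j_{(2)}]$. A mode whose $p_\perp$ is far above the background field propagates freely and yields $2(|E^z|^2+|B^z|^2)/((2\pi)^3p_\perp^2)$ gluons per $dy\,d^2p_\perp$ [5]. At leading power one nucleus supplies the hard momentum, and its hard modes can be replaced by their mean spectrum $(g^2\mu)^2/p_\perp^2$. This leaves
$$\frac{dN}{dy\,d^2p_\perp}=\frac{2N_c\,(g^2\mu)^2}{(2\pi)^3g^2\,p_\perp^4}\,\big(W_{(1)}+W_{(2)}\big).\tag{4}$$
Setting $U=1$ in (4) gives back the rainbow diagrams from which the negative binomial was derived [2]. Equation (4) is our only approximation within the classical model, and the statements about $W$ below do not depend on it.

We treat both nuclei together by letting the color index take $d=2(N_c^2-1)$ values, those of $SU(N_c)\times SU(N_c)$. Then $W=W_{(1)}+W_{(2)}$ and $n/\bar n=W/\bar W$. Everything also holds for a single nucleus, with $d=N_c^2-1$.

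Throughout, $8\le T\le\Lambda^2$, $\ell=\ln\Lambda$, and $\Omega$ is bounded and contains a unit disc. Positive constants $C,c$ depend only on $N_c$ unless they carry a subscript, and may change from line to line. Kernels act by convolution. With $D_{ij}=-\partial_i\partial_jL$, the Itô isometry gives
$$\bar W=\langle W\rangle=d\,TS_\perp D_{ii}(0)=\frac{d\,TS_\perp}{2\pi}\,[\ell+O(1)].\tag{5}$$
We first state the results and compare them with the negative binomial. The remaining sections contain the proofs.

## 2 Multiplicity distribution

Gelis, Lappi and McLerran [2] obtained the factorial cumulants
$$m_q=(q-1)!\,k\left(\frac{\bar n}{k}\right)^q,\qquad k\approx\frac{(N_c^2-1)Q_s^2S_\perp}{2\pi},\tag{6}$$
which are reviewed in [1] and remain in use [6]. The linearized diagrams diverge like powers of $1/m$, and (6) follows if saturation replaces $m$ by $Q_s$ for every $q$. Equivalently, $n$ has a gamma distribution, for which
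$$-\ln P\big(n\ge(1+\delta)\bar n\big)\ \ge\ k\,[\delta-\ln(1+\delta)].\tag{7}$$

Later analytic work on the full distribution has kept the fluctuating nucleus linear. Dumitru and Skokov [7] found the effective potential for the Weizsäcker-Williams distribution in the weak field regime. Kovner and Skokov [8] summed the Bose enhancement terms of a dilute projectile, and suggested that density corrections could move their infrared cutoff up to $Q_s$. In the nonlinear theory, lattice distributions are well fitted by negative binomials in the sampled range [9], and the covariance of the initial energy density is known analytically [10]. The latter depends on $m$ only logarithmically. We know of no earlier result on the tail in the nonlinear theory.

Define
$$I(w)=-\ln P(W\ge\bar W+w),\qquad \theta=2\sigma^2T,\qquad \sigma^2=\max_{\|F\|=1}(F,DF),\tag{8}$$
where $F$ ranges over vector fields supported in $\Omega$. We have $c\le\sigma^2\le\max_\kappa\kappa^2\hat L\le1/4$, and $\sigma^2\to1/4$ for a large disc and large $\Lambda$.

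Our results hold to all orders in the sources and for every $N_c\ge2$. The first two are
$$I(w)\le C\left(w^{2/3}\ln w+\frac wT\right)\qquad\text{for }w\ge C(\ell\bar W)^{3/4},\tag{9}$$
$$I(w)\ge\frac{c\,w}{\sqrt{\ell^3(\bar W+w)}}-C\qquad\text{for }w>0.\tag{10}$$
The third is sharp. For every $\eta>0$,
$$(1-\eta)\frac w\theta\le I(w)\le(1+\eta)\frac w\theta\qquad\text{for }w\ge C_\eta\,\ell^3\max\left(\frac{\bar W}{T},\,T^3\right).\tag{11}$$
Finally, the moments satisfy
$$\langle W^q\rangle\le\prod_{j=0}^{q-1}(\bar W+j\theta),\qquad\lim_{q\to\infty}\left(\frac{\langle W^q\rangle}{q!}\right)^{1/q}=\theta.\tag{12}$$

To compare with (7), put $w=\delta\bar W$ and note that $\bar W\sim k$ up to logarithms. If $Q_s$ grows at fixed $\delta$ and $S_\perp$, then (9) and (10) give, up to logarithms,
$$k^{1/2}\lesssim-\ln P\big(n\ge(1+\delta)\bar n\big)\lesssim k^{2/3}.\tag{13}$$
The negative binomial thus overestimates the exponent by a power of $k$. By (9), the disagreement is present as soon as $\delta$ exceeds both $k^{-1/4}$ and $m^2/Q_s^2$ by suitable logarithms.

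For a very large disc, $S_\perp\gg T^2\ell^2$ with $T\gg\ell^3$, Eq. (11) applies at every fixed $\delta>0$. Restoring units,
$$-\ln P\big(n\ge(1+\delta)\bar n\big)\simeq k_m\,\delta,\qquad k_m\equiv\frac{\bar W}{\theta}\simeq\frac{2(N_c^2-1)}{\pi}\,m^2S_\perp\ln\frac\Lambda m.\tag{14}$$
The saturation scale has dropped out.

For any $\Omega$, Eq. (12) says that all factorial moments are bounded by those of a negative binomial with parameter $k_m=\bar W/\theta$, and that no larger parameter has this property. It also gives $\limsup_q|m_q/q!|^{1/q}\ge\bar n/k_m$, because the cumulant series cannot converge in a larger disc than the moment series. Equation (6) would give $\bar n/k$. The power sensitivity to $m$ therefore returns at high orders.

An exponential tail controlled by the confinement scale was found by Liou, Mueller and Munier in the dilute dipole cascade [11]. Here such a tail survives in an arbitrarily dense nucleus.

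## 3 Color decoherence and the dipole amplitude

It is convenient to use the rotated field $\tilde A=UA$, which has the same modulus as $A$ and obeys
$$d\tilde A=\nabla dB+[\circ dB,\tilde A].$$
In convolutions we set $\tilde A=0$ outside $\Omega$. Itô's formula gives
$$dW_t=\frac{\bar W}{T}dt+2(\tilde A,\nabla dB),\qquad(dW_t)^2=4(\tilde A,D\tilde A)\,dt\le4\sigma^2W_t\,dt.\tag{15}$$
Hence $\partial_t\langle W_t^q\rangle\le\frac qT[\bar W+(q-1)\theta]\langle W_t^{q-1}\rangle$, and induction on $q$ proves the inequality in (12). The limit in (12) will follow from (11), since $\langle W^q\rangle\ge w^qe^{-I(w)}$ with $w=q\theta$.

The last bound in (15) ignores saturation. To include it, introduce
$$\Gamma(r)=N_c[L(0)-L(r)],\qquad G(r)=\frac{K_0(r)}{2\pi},\qquad h(r)=\frac{G(r)}{\Gamma(r)+1/T}.$$
The function $e^{-\Gamma t}$ is the adjoint dipole $S$-matrix, and $\hat G=1/(\kappa^2+1)$. We need two properties of $h$:
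$$\int d^2r\,h\le C\ell,\qquad|\hat h'(\kappa)|\le\frac{C\ell}{\sqrt{\kappa^2+1}}.\tag{16}$$

To check them, note that $\Gamma(r)$ is comparable to $\int d^2\kappa\,\hat L\min(\kappa^2r^2,1)$. So $\Gamma\ge cr^2\ln(2/r)$ for $1/\Lambda\le r\le1$, and $\Gamma\ge c$ for $r\ge1$. It follows that $h\le CT\ln(2/r)$ for $r\le T^{-1/2}$, that $h\le C/r^2$ for $T^{-1/2}\le r\le1$, and that $h$ decays exponentially beyond. This proves the first bound.

Next, $|r\Gamma'|\le C\int d^2\kappa\,\hat L\min(\kappa^2r^2,\kappa r)\le C(1+r)\Gamma$. Thus $|rh'|\le C(1+r)h$ and $\int dr\,|(r^2h)'|\le C\ell$. The second bound now follows from $\hat h'=-2\pi\int dr\,r^2hJ_1(\kappa r)$, directly for $\kappa\le1$ and by one partial integration for $\kappa\ge1$.

Now set
$$X=(\tilde A,G\tilde A),\qquad Y=(\tilde A,h\tilde A).$$
Then $(\tilde A,D\tilde A)\le X$ and $|Y|\le C\ell W_t$. The product $\tilde A_i(x)\cdot\tilde A_i(y)$ has drift $-\Gamma(x-y)\,\tilde A_i(x)\cdot\tilde A_i(y)+d\,D_{ii}(x-y)$, since contractions between $\nabla dB$ and the commutator vanish by antisymmetry. Using $\Gamma h=G-h/T$, we obtain
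$$dY=\left(-X+\frac YT+y_0\right)dt+dM,\qquad dM=2(h\tilde A,\nabla dB)+(\mathcal J,dB),\tag{17}$$
where $\mathcal J=2[\tilde A_i,h\tilde A_i]$ and $y_0$ is a constant with $|y_0|\le C\ell\bar W/T$. Averaging (17) and using (15) gives
$$\mathrm{Var}\,W_t\le4\int_0^T\langle X\rangle\,ds\le C\ell\bar W\qquad(t\le T).\tag{18}$$
The linearized variance is of order $T^2S_\perp$. Saturation therefore does remove the power divergence of the variance, in agreement with [10].

For an exponential bound we also need the quadratic variation of $M$. By antisymmetry of the commutator,
$$\hat{\mathcal J}(p)=\int\frac{d^2\kappa}{(2\pi)^2}\,\big(\hat h(\kappa)-\hat h(p-\kappa)\big)\,[\tilde A_i(p-\kappa),\tilde A_i(\kappa)].$$
Since $\hat h$ is radial, (16) bounds the difference by $C\ell|p|\,[\hat G(\kappa)^{1/2}+\hat G(p-\kappa)^{1/2}]$. The Cauchy-Schwarz inequality then gives $|\hat{\mathcal J}(p)|^2\le C\ell^2p^2W_tX$. As $\int d^2p\,p^2\hat L\le C\ell$,
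$$(dM)^2\le C(\ell^2W_t+\ell^3W_tX)\,dt.\tag{19}$$

Let $w_1=\bar W+w$ and $\Phi=\lambda W_t+5\lambda^2Y$, where $\lambda=c/\sqrt{\ell^3w_1}$ with $c$ small. Until $W_t$ reaches $w_1$, the drift of $\Phi$ plus half its quadratic variation is at most
$$\frac{\lambda\bar W}{T}-5\lambda^2X+\frac{C\lambda^2\ell w_1}{T}+4\lambda^2X+C\lambda^4(\ell^2w_1+\ell^3w_1X)\ \le\ \frac{\lambda\bar W+C}{T}.$$
In the last step we used $w_1\ge\bar W\ge cT$. Thus $\exp[\Phi-(\lambda\bar W+C)t/T]$ is a supermartingale up to that time, and it starts at $1$. If $W_t$ reaches $w_1$ by $t=T$, its value there is at least $e^{\lambda w-C}$. This proves (10).

## 4 The cost of shifting the sources

The remaining proofs compare the MV ensemble with ensembles in which the sources have a drift. We first expand $B$ in localized modes.

Choose a smooth radial dyadic partition $\sum_{l\ge0}\chi_l^2=1$, with $\chi_0$ supported in $\kappa\le2$ and $\chi_l$ in $2^{l-1}\le\kappa\le2^{l+1}$. Let $\hat\psi_l=\chi_l\hat L^{1/2}$. For $j=(l,y_j)$, with $r_j=2^{-l}$ and $y_j\in r_j\mathbb Z^2$, put $g_j(x)=r_j\psi_l(x-y_j)$.

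The function $y\mapsto\psi_l(x-y)\psi_l(x'-y)$ contains no momenta above $4/r_j<2\pi/r_j$. Poisson summation therefore gives $\sum_jg_j(x)g_j(x')=L(x-x')$. We may thus write $B=\sum_jg_j\beta_j$, with independent standard Brownian motions $\beta_j$ in color space. Partial integration in $\kappa$ gives, uniformly in $\Lambda$,
$$|g_j(x)|/r_j+|\nabla g_j(x)|\le C\,(1+|x-y_j|/r_j)^{-10}.\tag{20}$$
In particular $|D(r)|\le C\sum_l(1+2^lr)^{-10}$, so that
$$\int d^2r\,(1+r)|D(r)|\le C.\tag{21}$$

Suppose that in another ensemble $P'$ one has $d\beta_j=d\beta_j^0+u_j\,dt$, where the $\beta_j^0$ are independent Brownian motions and $u$ is adapted. Define the cost
$$H=\tfrac12\Big\langle\int dt\,|u|^2\Big\rangle',\qquad|u|^2=\sum_j|u_j|^2 .$$
We use two standard facts, due to Föllmer (see [12]). First, the relative entropy of the law of $\beta$ under $P'$ with respect to $P$ is at most $H$. Consequently, for every event $\mathcal E$,
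$$-\ln P(\mathcal E)\le\frac{H+\ln2}{P'(\mathcal E)}.\tag{22}$$
Second, every law of finite relative entropy is produced by a drift whose cost equals that entropy. For $P'=P(\,\cdot\,|\mathcal E)$ this cost is $-\ln P(\mathcal E)$.

Write $dB=dB^0+b\,dt$ with $b=\sum_jg_ju_j$. Then $\|b\|\le|u|$ and $\|\nabla b\|\le\sigma|u|$. Split the field as
$$A=A^0+A^1,\qquad A^0=\int U^{-1}\nabla dB^0,\qquad A^1=\int U^{-1}\nabla b\,dt,\tag{23}$$
where $U$ is the full Wilson line. Since $U$ is adapted and orthogonal, Lévy's theorem shows that at each point $A^0_t(x)$ is a Brownian motion whose covariance does not depend on $u$. Hence
$$\langle\|A_t^0\|^2\rangle'=\bar Wt/T,\qquad\langle|A_t^0(x)|^4\rangle'\le C(\bar W/S_\perp)^2.$$
Moreover, $\|A^0_t\|^2$ obeys (15) with $\tilde A^0=UA^0$ and $B^0$ in place of $\tilde A$ and $B$.

We can now prove the first inequality in (11). Condition on $W\ge\bar W+w$, so that $H=I(w)$. By Cauchy-Schwarz, $\langle\|A_T^1\|^2\rangle'\le\theta H$. Since $A^0$ is a martingale,
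$$\langle(A_T^0,A_T^1)\rangle'=\int_0^T\langle(\tilde A_t^0,\nabla b_t)\rangle'dt\le\Big(2H\int_0^T\langle X^0\rangle'dt\Big)^{1/2},$$
where $X^0=(\tilde A^0,G\tilde A^0)$.

Equation (17) holds for $\tilde A^0$ with one extra drift term, $(\mathcal J^0,b)$. By (16) and the fourth moment bound, the mean of its modulus is at most $C\ell(\bar W/S_\perp)(S_\perp\langle|u|^2\rangle')^{1/2}$. With $\bar W/S_\perp\le CT\ell$, this gives
$$\int_0^T\langle X^0\rangle'dt\le C\ell\bar W+C\ell^{3/2}T\sqrt{\bar WH}.$$
Because $\langle W\rangle'\ge\bar W+w$, we conclude that
$$w\le\theta H+C\Big(\ell\bar WH+\ell^{3/2}T\bar W^{1/2}H^{3/2}\Big)^{1/2}.$$
Let $\varepsilon=\ell^3\bar W/(Tw)\le1$. Either $\theta H>w$, or else $H\le Cw/T$ and the last term is at most $C\varepsilon^{1/4}w$. In both cases
$$I(w)\ge\frac w\theta\,\big(1-C\varepsilon^{1/4}\big),\tag{24}$$
which is the required bound.

## 5 Coherent hot spots

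To bound the probability from below we construct a rare configuration. In a slab $0\le t\le t_0$ we drive the sources in a fixed color direction, over a transverse distance of order $1/m$. The random Wilson line would scramble this direction within $t\sim1$. We therefore also damp the fluctuations responsible for the scrambling.

The outcome is the following bound. Let $0<\eta<1/2$ and $2\le t_0\le T$, and suppose that
$$w\ge(t_0\ln t_0)^3,\qquad w\ge C_\eta\Big(t_0\ell+t_0\sqrt{\bar W/T}+\sqrt{\ell\bar W}\Big).\tag{25}$$
Then
$$I(w)\le\frac{w}{2\sigma^2t_0}\left[1+C\eta+C_\eta\sqrt{\frac{(t_0\ln t_0)^3}{w}}\right].\tag{26}$$

This implies both remaining claims. For (9), take $\eta=1/4$ and $t_0=\min(T,w^{1/3}/\ln w)$. The hypothesis of (9) says that $w^{2/3}$ is a large multiple of $\sqrt{\ell\bar W}$, which gives (25) because $\bar W\ge c\ell$.

For the second inequality in (11), take $t_0=T$. Since $\ln T\le2\ell$, the condition $w\ge C_\eta\ell^3T^3$ makes the last term of (26) small. Multiplying the two conditions in (11) gives $w\ge C_\eta\ell^3T\sqrt{\bar W}$, so (25) holds. It remains to rescale $\eta$.

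We now prove (26).

### 5.1 Drive and damping

Let $F_*$ be the maximizer in (8). Restrict it to a disc of radius $\varrho$ and integrate over the center of the disc. The integral of the squared norm is $\pi\varrho^2$. By (21), the integral of the quadratic form of $D$ is at least $\pi\varrho^2(\sigma^2-C/\varrho)$. So for some $\varrho=\varrho(\eta)$ there is a field $F$ with $\|F\|=1$, supported in the part of $\Omega$ inside one such disc, for which
$$s^2\equiv(F,DF)\ge(1-\eta)\sigma^2.$$
We place the origin at the center of this disc.

Put $a_j=(F,\nabla g_j)$ and $\phi=\sum_ja_jg_j$. Then
$$\nabla\phi=DF,\qquad\sum_ja_j^2=(F,\nabla\phi)=s^2 .$$
We have $|\nabla\phi|\le C$, because $|\hat D|\le\hat G$ is square integrable. Also $\int d^2x\,|\nabla\phi|\le C\varrho$, by (21).

Fix a unit color vector $\mathbf e$, and let $R=\mathrm{ad}(\mathbf e)$, an antisymmetric matrix. For $t\le t_0$ define $P'$ by
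$$d\beta_j=\alpha a_j\mathbf e\,dt+d\zeta_j .$$
For the undamped modes, $l\ge l_*$, we take $\zeta_j=\beta_j^0$. For the damped modes, $l<l_*$, we take
$$d\zeta_j=d\beta_j^0-\gamma_jz_j\,dt,\qquad dz_j=\alpha\phi(y_j)Rz_j\,dt+d\zeta_j,\qquad\gamma_j=\frac{\gamma\,r_j^2}{(1+|y_j|)^6}.\tag{27}$$
The $z_j$ are independent Ornstein-Uhlenbeck processes that precess with the local drive. We start them in their stationary state, a centered Gaussian of variance $1/(2\gamma_j)$ per component. The parameters are
$$\alpha=\frac{(1+\eta)\sqrt w}{s^2t_0},\qquad l_*=\lceil\log_4(Kt_0)\rceil,\qquad\gamma=K\sqrt{\frac{wl_*}{t_0}},\tag{28}$$
where the large number $K=K(\eta)$ will be fixed below.

Since $\langle z_j\rangle'=0$ and $\sum_j\gamma_j\le C\gamma l_*$, the cost is
$$H=\frac{\alpha^2s^2t_0}{2}+\frac{d\,t_0}{4}\sum_j\gamma_j\le\frac{(1+\eta)^2w}{2s^2t_0}+C_\eta\sqrt{wt_0\ln^3t_0}.\tag{29}$$

### 5.2 The color direction survives

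The damping forces in (27) are large, but they do not enlarge Stratonovich integrals. To show this we use the forward-backward martingale decomposition of Lyons and Zheng [13].

Fix $x$, and let $c_j=U^{-1}(x)\,\tilde c_j(z)$, where the matrices $\tilde c_j$ are affine in $z$. We claim that
$$\Big\langle\Big|\sum_j\int_0^tc_j\circ d\zeta_j\Big|^2\Big\rangle'\le t\sum_j\langle|c_j|^2\rangle',\tag{30}$$
with the Hilbert-Schmidt norm on the right.

Neither side changes if we start $U(x)$ from an independent Haar distributed matrix. Then $U_t(x)$ is Haar distributed and independent of the whole path $(z,\zeta)$, and the process $(z,U)$ is stationary. Its time reversal on $[0,t]$, with $\zeta$ replaced by $\zeta_{t-s}-\zeta_t$, solves the same equations with $\alpha\to-\alpha$ and new Brownian motions $\check\beta_j^0$.

In Itô form, the integral in (30) is $\sum_j\int c_j\,d\beta_j^0+\int\Psi(z,U)\,ds$. The function $\Psi$ collects the damping term and the Itô correction, and does not contain $\alpha$. Time reversal changes the sign of the Stratonovich integral and leaves $\int\Psi\,ds$ unchanged. Subtracting the two representations shows that the integral is half the difference of a forward and a backward Itô integral. Each has mean square $t\sum_j\langle|c_j|^2\rangle'$, which proves (30).

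Now let $v_t=U_t^{-1}(x)\mathbf e$ and $Z=\sum_{l<l_*}g_j(x)z_j$. We have $dU^{-1}=-U^{-1}\mathrm{ad}(\circ dB)$ and $dB=\alpha\phi\,\mathbf e\,dt+\sum_jg_jd\zeta_j$. Using $R\mathbf e=0$, we find
$$d\big(v-U^{-1}RZ\big)=U^{-1}\Big\{\alpha\sum_{l<l_*}g_j\,[\phi(x)-\phi(y_j)]\,R^2z_j\,dt+\sum_{l\ge l_*}g_jR\circ d\zeta_j+\sum_jg_j[\circ d\zeta_j,RZ]\Big\}.\tag{31}$$
The last two terms are of the form (30). In the first we substitute $z_jdt=(d\beta_j^0-d\zeta_j)/\gamma_j$. The Itô and Stratonovich versions of $\int U^{-1}R^2d\zeta_j$ agree, since their difference contains $f^{abc}(R^2)^{bc}=0$. So this term is bounded by the Itô isometry together with (30).

For $|x|\le\varrho$ we have $1+|y_j|\le(1+\varrho)(1+|x-y_j|/r_j)$. By (20) and $|\nabla\phi|\le C$,
$$\sum_{l<l_*}\frac{g_j^2[\phi(x)-\phi(y_j)]^2}{\gamma_j^2}\le\frac{C_\varrho l_*}{\gamma^2},\qquad\sum_{l\ge l_*}g_j^2\le C4^{-l_*},\qquad\langle|Z|^2\rangle'\le\frac{C_\varrho l_*}{\gamma}.$$
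Also $\sum_jg_j^2=L(0)\le C$. Integrating (31) therefore gives, for $t\le t_0$ and $|x|\le\varrho$,
$$\langle|v_t-\mathbf e|^2\rangle'\le C_\varrho t_0\left(\frac{\alpha^2l_*}{\gamma^2}+4^{-l_*}+\frac{l_*}{\gamma}\right)\le C_\varrho\frac{\sqrt{\ln K}}{K}.\tag{32}$$
The last step uses (28) and $w\ge(t_0\ln t_0)^3$. By taking $K$ large we make the right side as small as we wish.

### 5.3 Counting the gluons

At $t=t_0$, the field $A^1$ of (23) is the sum of
$$A^{\rm drive}=\alpha\nabla\phi\int_0^{t_0}v_t\,dt,\qquad A^{\rm damp}=-\sum_{l<l_*}\gamma_j\nabla g_j\int_0^{t_0}U^{-1}z_j\,dt .$$
By (32), the projection $(F\mathbf e,A^{\rm drive})$ differs from $\alpha t_0s^2=(1+\eta)\sqrt w$ by an error whose mean modulus is an arbitrarily small multiple of $\sqrt w$. We fix $K$ so that this error exceeds $\eta\sqrt w/4$ with probability at most $\eta/4$.

The damping part obeys two bounds:
$$\langle|A^{\rm damp}(x)|^2\rangle'\le Ct_0l_*,\qquad\langle|A^{\rm damp}(x)|^2\rangle'\le\frac{Ct_0^2\gamma}{(1+|x|)^6}\le\frac{C_\eta w}{(1+|x|)^6}.\tag{33}$$
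The first follows from $\gamma_jz_jdt=d\beta_j^0-d\zeta_j$ and (30). The second follows from stationarity and $\sum_j\gamma_j|\nabla g_j|^2\le C\gamma(1+|x|)^{-6}$.

The second bound, with the integrability of $\nabla\phi$, gives $\int d^2x\,(\langle|A^1|^2\rangle')^{1/2}\le C_\eta\sqrt w$. We also have $\langle|A^0(x)|^2\rangle'\le Ct_0\ell$. Using (15) for $A^0$, we arrive at
$$\langle(F\mathbf e,A^{\rm damp})^2\rangle'\le C_\eta t_0\ell,\qquad\langle|(A^0,A^1)|\rangle'\le C_\eta\sqrt{t_0\ell w},\qquad\mathrm{Var}'\,\|A^0\|^2\le\frac{2\sigma^2t_0^2\bar W}{T}.$$

These three quantities control the errors in
$$W_{t_0}\ge\|A^0\|^2+2(A^0,A^1)+(F\mathbf e,A^1)^2 .$$
If the constant in (25) is large enough, Markov's inequality shows that, with $P'$-probability at least $1-\eta$, both $(F\mathbf e,A^1)\ge(1+\eta/2)\sqrt w$ and $\|A^0\|^2+2(A^0,A^1)\ge\bar Wt_0/T-\eta w/2$. Hence the event
$$\mathcal E=\{W_{t_0}\ge\bar Wt_0/T+(1+\eta/2)w\}$$
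has $P'(\mathcal E)\ge1-\eta$. By (22) and (29), $-\ln P(\mathcal E)$ is bounded by the right side of (26).

It remains to add the rest of the nucleus, now in the original ensemble. From (2),
$$W=W_{t_0}+\|A^{\rm rest}\|^2+2(\tilde A_{t_0},A^{\rm rest}),$$
where $A^{\rm rest}$ is independent of the slab and is distributed as $A_{T-t_0}$. By (18), (25) and Chebyshev's inequality, $\|A^{\rm rest}\|^2\ge\bar W(1-t_0/T)-\eta w/2$ with probability at least $1/2$.

Both this event and the law of $A^{\rm rest}$ are invariant under global color rotations. Consider the cross term as a function $f$ of such a rotation. It has zero Haar average, and it lies in the finite dimensional space spanned by the adjoint matrix elements. On that space $\max|f|\le C\int|f|=2C\int\max(f,0)$. Hence $f\ge0$ on a set of Haar measure at least $1/(2C)$.

Therefore $P(W\ge\bar W+w)\ge c\,P(\mathcal E)$. The constant is absorbed in the last term of (26), and the proof is complete.

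## 6 Flux tubes and hot spots

In the flux tube picture, a high multiplicity requires about $k$ independent emitters to fluctuate upward together. The construction above is cheaper. Up to logarithms, driving a slab of thickness $t_0$ costs $w/t_0$, and keeping it color coherent costs $\sqrt{wt_0}$. The sum is smallest for $t_0\sim w^{1/3}$, where it is of order $w^{2/3}$. Once $w\gg T^3$, the slab fills the nucleus and the cost of coherence is negligible. Only the cost of an abelian field remains, which is why the slope $1/\theta$ is that of the linearized theory. The dominance of one large contribution is familiar from sums of variables with stretched exponential tails [14].

Several questions remain open. We expect $2/3$ to be the true exponent in (13), but have proved only that it lies between $1/2$ and $2/3$. The translation from $W$ to produced gluons through (4) requires $p_\perp$ to exceed the field in the hot spot, which is of order $m\sqrt w$. This is compatible with our bounds, in which $\Lambda$ enters only through $\ell$, but gluons with $p_\perp\sim Q_s$ would require the full Yang-Mills evolution. Finally, the constants have not been optimized, and the events in question are very rare. Our results do not conflict with a negative binomial description of the first few cumulants, or of the range sampled in [9].

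## References

[1] T. Lappi, *Saturation in nuclei*, arXiv:0910.0402.

[2] F. Gelis, T. Lappi and L. McLerran, Nucl. Phys. **A828**, 149 (2009), arXiv:0905.3234.

[3] L. McLerran and R. Venugopalan, Phys. Rev. **D49**, 2233 (1994); **D49**, 3352 (1994).

[4] Yu. V. Kovchegov, Phys. Rev. **D54**, 5463 (1996); J. Jalilian-Marian, A. Kovner, L. McLerran and H. Weigert, Phys. Rev. **D55**, 5414 (1997).

[5] A. Kovner, L. McLerran and H. Weigert, Phys. Rev. **D52**, 3809 (1995); **D52**, 6231 (1995).

[6] A. M. Staśto, H. Raj and R. Venugopalan, arXiv:2605.03038.

[7] A. Dumitru and V. Skokov, Phys. Rev. **D96**, 056029 (2017), arXiv:1704.05917.

[8] A. Kovner and V. V. Skokov, arXiv:1805.09296.

[9] B. Schenke, P. Tribedy and R. Venugopalan, Phys. Rev. **C86**, 034908 (2012).

[10] J. L. Albacete, P. Guerrero-Rodríguez and C. Marquet, arXiv:1808.00795; G. Giacalone *et al.*, arXiv:1902.07168.

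[11] T. Liou, A. H. Mueller and S. Munier, arXiv:1608.00852.

[12] J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. H. Poincaré Probab. Statist. **49**, 885 (2013); see also M. Boué and P. Dupuis, Ann. Probab. **26**, 1641 (1998).

[13] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[14] A. V. Nagaev, Theory Probab. Appl. **14**, 51 (1969).
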